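\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\ez}{\epsilon}
\newcommand{\dz}{\delta}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the regularity of absolute minimizers]
{A short proof of the regularity of absolute minimizers for continuous convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H\in C^0(\rn)$ be convex, coercive, and nonconstant on every line segment.
Fa, Wang and Zhou proved that all blow-ups of an absolute minimizer of $H$ are linear.
For $n=2$ they deduced that absolute minimizers are $C^1$, and that entire ones of
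linear growth are affine. We give short proofs of all three statements, starting from
the definition of an absolute minimizer. Only the sublevel sets of $H$ enter,
so the results extend to quasiconvex $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $H\in C^0(\rn)$ be coercive and quasiconvex. This means that
$H(p)\to\infty$ as $|p|\to\infty$ and that the sublevel sets of $H$ are convex,
as they are when $H$ is convex. The study of the functional
$$\mathcal F_H(u,V)=\esup_{x\in V}H(Du(x))$$
goes back to Aronsson \cite{a1,a2}. A locally Lipschitz function $u$ on a domain
$\Omega\subset\rn$ is an \emph{absolute minimizer}, written $u\in AM_H(\Omega)$, if
$\mathcal F_H(u,V)\le\mathcal F_H(v,V)$ for every domain $V\Subset\Omega$ and every
$v\in W^{1,\infty}_{\rm loc}(V)\cap C(\overline V)$ that agrees with $u$ on $\partial V$.

We say that $u$ has the \emph{linear approximation property} if, at each $x\in\Omega$,
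every sequence of radii tending to $0$ has a subsequence $\{r_j\}$ such that
\begin{equation}\label{LAP}
\lim_{j\to\infty}\ \sup_{y\in B(0,1)}\Big|\frac{u(x+r_jy)-u(x)}{r_j}-e\cdot y\Big|=0
\end{equation}
for some $e\in\rn$. The vectors $e$ that arise in this way form a set $\mathscr Du(x)$.
They are to be compared with the \emph{slope}
$$Su(x)=\lim_{r\to0}\mathcal F_H\big(u,B(x,r)\big).$$

For $H(p)=|p|^2$ the linear approximation property is due to Crandall-Evans \cite{ce},
and Savin \cite{s05} used it to prove $C^1$-regularity and a Liouville theorem in the plane.
Wang-Yu \cite{wy} treated uniformly convex $H\in C^2$. Fa-Wang-Zhou \cite{fwz} then
proved the following two theorems for all convex $H$. Our purpose is to give simpler
proofs, which also cover quasiconvex $H$.

\begin{thm}\label{main1}
Let $n\ge2$. Let $H\in C^0(\rn)$ be coercive and convex, or merely quasiconvex, and suppose that

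\noindent{\rm({\bf A})} $H$ is not constant on any line segment.

\noindent Then

\noindent{\rm({\bf B})} every $u\in AM_H(\Omega)$ has the linear approximation property, and
$H(e)=Su(x)$ for all $x\in\Omega$ and $e\in\mathscr Du(x)$.
\end{thm}

\begin{thm}\label{main2}
Let $n=2$, and let $H$ be as in Theorem \ref{main1}. Then

\noindent{\rm({\bf C})} $AM_H(\Omega)\subset C^1(\Omega)$ for every domain $\Omega\subset\rr^2$; and

\noindent{\rm({\bf D})} if $u\in AM_H(\rr^2)$ and $|u(x)|\le C(1+|x|)$ for some constant $C$,
then $u$ is affine.
\end{thm}

Strictly convex norms are the basic examples. For convex $H$, each of ({\bf B}), ({\bf C})
and ({\bf D}) fails without ({\bf A}); see \cite[Section 4]{fwz}.

Much more is known when $H(p)=|p|^2$. In the plane, Evans-Savin \cite{es08} obtained
$C^{1,\alpha}$-regularity, and a recent preprint of Xu \cite{xu} reaches $\alpha=1/3$.
In higher dimensions, Evans-Smart \cite{es11} proved everywhere differentiability, and
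$C^{1,\alpha}$ estimates are announced in \cite{oai}. Zhang-Zhou \cite{zz} reproved Savin's
$C^1$ theorem by a capacity argument, which relies on a flatness estimate of Evans-Smart
and on the Sobolev regularity of $|Du|$. These works concern the Euclidean
Hamiltonian only. Under ({\bf A}) alone, we know of no earlier proof other than that of \cite{fwz}.

\begin{rem}
No result on absolute minimizers is assumed below. We use Rademacher's theorem, the
Arzel\`a-Ascoli theorem, separation of convex sets, and, for Theorem \ref{main2}, two
elementary facts of plane topology. The proof of Theorem \ref{main1} is complete at the end of Section 3.
\end{rem}

\subsection{Outline of the proofs}

We use ({\bf A}) only in the form
\begin{equation}\label{Q}
H(r)<\max\{H(p),H(q)\}\quad\mbox{whenever $p\ne q$ and $r$ lies in the open segment $(p,q)$.}
\end{equation}
To see \eqref{Q}, suppose that it fails. By quasiconvexity, $H\le H(r)$ on $[p,q]$, and $H$ cannot
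take values below $H(r)$ on both sides of $r$. So $H$ is constant on $[p,r]$ or on $[r,q]$,
contrary to ({\bf A}). From now on $H$ is continuous, coercive, and satisfies \eqref{Q}.

The proof of ({\bf B}) in \cite{fwz} goes through the Legendre transform of $H$, the
Hamilton-Jacobi flows of \cite{acjs}, a classification of subdifferentials, and a case analysis
for the two extremal rays of a blow-up, which need not be collinear. We replace all of this by
the following observation.

\begin{enumerate}
\item[(a)] By \eqref{Q}, a nonzero linear form has a unique maximum point on $\{H\le k\}$.
Consequently a point of steepest ascent, sent to infinity, bounds a blow-up from below by a
linear function. A point of steepest descent bounds it from above by another.
Two ordered linear functions coincide, so the two directions never have to be compared.
\end{enumerate}

The blow-up scheme is that of \cite{ce}, and taking limits of cones whose vertices recede to infinity
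is the classical Busemann function argument; see also \cite{acj,c08}.
Smoothness of the cone functions was the tool in \cite{wy}, and is listed as an open
question under ({\bf A}) in \cite[Section 1.1]{fwz}. Away from the vertex it is equivalent to the
uniqueness in (a), by a standard fact on support functions \cite[Section 1.7]{sch}.

For Theorem \ref{main2} we follow the strategy of Savin \cite{s05}, as do \cite{wy,fwz}.
If $u$ is nearly affine but has a tangent plane of a different slope, one finds a thin
region where $u$ lies above that plane, and crosses it by ascending $u$. Three things shorten the argument.

\begin{enumerate}
\item[(b)] We estimate difference quotients rather than gradients. One bad quotient produces
the tangent plane directly, and points near which $u$ is affine need no separate treatment.
\item[(c)] The midpoint of the two slopes lies strictly inside a sublevel set. The resulting
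inequality \eqref{mid} replaces the length estimate and both angle estimates of \cite[Section 6]{fwz}.
\item[(d)] Discrete gradient flows are replaced by Lemma \ref{exit}, which is proved by
maximizing over a compact set.
\end{enumerate}

\section{Preliminaries}

\subsection{Cone functions}

By \eqref{Q}, $H$ attains its minimum $m$ at a single point $p_0$. For $k\ge m$ the set
$K_k=\{H\le k\}$ is compact and convex. Its support function
$$C_k(x)=\max_{q\in K_k}q\cdot x$$
is positively homogeneous and subadditive, and $C_m(x)=p_0\cdot x$.

\begin{lem}\label{cone}
Let $k\ge m$.
\begin{enumerate}
\item[(i)] If $H(q)<k$, there is $c>0$ such that $C_k(x)\ge q\cdot x+c|x|$ for all $x$.
In particular, $C_{k'}(x)<C_k(x)$ if $m\le k'<k$ and $x\ne0$.
\item[(ii)] If $x\ne0$, exactly one $q\in K_k$ satisfies $q\cdot x=C_k(x)$, and $H(q)=k$.
\item[(iii)] For each $p\in\rn$ there is a unit vector $\nu$ with $C_{H(p)}(\nu)=p\cdot\nu$.
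\item[(iv)] The function $(k,x)\mapsto C_k(x)$ is continuous on $[m,\infty)\times\rn$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $K_k$ contains a ball centered at $q$.

(ii) By (i), every maximizer satisfies $H(q)=k$. The midpoint of two distinct maximizers would be a
maximizer with $H<k$.

(iii) By \eqref{Q}, $p$ is not interior to $K_{H(p)}$. Take a supporting hyperplane at $p$.

(iv) The function is Lipschitz in $x$, locally uniformly in $k$, and nondecreasing in $k$.
It is right continuous in $k$ by compactness. It is left continuous at $k>m$ because each $q\in K_k$ is a limit
of points $(1-t)q+tp_0$, $0<t<1$, at which $H<k$.
\end{proof}

\subsection{Comparison and ascent}

The slope $Su$ of a locally Lipschitz function is upper semicontinuous and takes values in $[m,\infty)$.
On an open set, $Su\le k$ everywhere if and only if $H(Du)\le k$ almost everywhere.
The class $AM_H$ is preserved by translations, by adding constants, by the rescalings $u(rx)/r$,
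and by the reflection
$$\check u(x)=-u(-x),\qquad\mbox{for which}\quad D\check u(x)=Du(-x).$$

The next two lemmas, and the case of a ball in Lemma \ref{exit}, are known in various degrees of
generality \cite{ceg,gwy,cdp,acjs}. We include the proofs.

\begin{lem}\label{lip}
Let $u$ be locally Lipschitz in $\Omega$, let $W\subset\Omega$ be open, and let $k\ge m$.
If $Su\le k$ in $W$, then
\begin{equation}\label{lipk}
u(y)-u(x)\le C_k(y-x)
\end{equation}
for all $x,y\in\Omega$ with $(x,y)\subset W$. Conversely, if \eqref{lipk} holds for all $x,y\in W$,
then $Su\le k$ in $W$.
\end{lem}

\begin{proof}
If $Du\in K_k$ a.e.\ in $W$, then by convexity the mollifications of $u$ have gradients in $K_k$ near any
closed subsegment of $(x,y)$. Integrate along the subsegment and pass to the limit.
Conversely, \eqref{lipk} gives $Du(x)\cdot\xi\le C_k(\xi)$ for all $\xi$ at each point $x\in W$ of differentiability.
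Hence $Du(x)\in K_k$ by separation.
\end{proof}

\begin{lem}\label{com}
Let $u\in AM_H(\Omega)$ and let $V\Subset\Omega$ be open. Let $\varphi$ be an affine function, or a cone
$b+C_k(\cdot-x_0)$ with $k\ge m$ and $x_0\notin V$. If $u\le\varphi$ on $\partial V$, then $u\le\varphi$ in $V$.
For affine $\varphi$ the same holds with both inequalities reversed.
\end{lem}

\begin{proof}
In the affine case put $k=H(D\varphi)$. In both cases $H(D\varphi)\le k$ a.e.
Suppose that $\{x\in V:u(x)>\varphi(x)\}$ has a component $W$. Then $u=\varphi$ on $\partial W$,
so $Su\le k$ in $W$ by minimality. Fix $x\in W$. Let $\nu=x-x_0$ for a cone, and let $\nu$ be given by
Lemma \ref{cone}(iii) with $p=D\varphi$ for an affine function. Let $y=x-s\nu$, $s>0$, be the first point of
$\partial W$ on the ray from $x$ in the direction $-\nu$. For a cone, $s\le1$ because $x_0\notin W$.
In both cases Lemma \ref{lip} gives
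$$u(x)-u(y)\le sC_k(\nu)=\varphi(x)-\varphi(y).$$
Thus $u(x)\le\varphi(x)$, a contradiction. The last assertion follows by reflection.
\end{proof}

\begin{lem}\label{exit}
Let $u\in AM_H(\Omega)$, let $V\Subset\Omega$ be open, and let $x\in V$. If $m<k\le Su(x)$, there is
$y\in\partial V$ such that
\begin{equation}\label{asc}
u(y)-u(x)\ge C_k(y-x)\quad\mbox{and}\quad Su(y)\ge k.
\end{equation}
\end{lem}

\begin{proof}
First let $V$ be a ball centered at $x$. Let $\mu$ be the maximum of $u-u(x)-C_k(\cdot-x)$ on
$\partial V$, attained at $y$.

Suppose that $\mu<0$. By Lemma \ref{cone}(iv), there are $k'\in(m,k)$ and a neighborhood $N\subset V$ of $x$
such that $u\le u(x')+C_{k'}(\cdot-x')$ on $\partial V$ for all $x'\in N$. Lemma \ref{com}, applied in
$V\setminus\{x'\}$, extends this inequality to $V$. Lemma \ref{lip} then gives $Su(x)\le k'$, which is false.
So $\mu\ge0$, and this is the first half of \eqref{asc}.

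By Lemma \ref{com} in $V\setminus\{x\}$, we have $u\le u(x)+\mu+C_k(\cdot-x)$ in $\overline V$, with equality at $y$. Hence
$$u(y)-u(y')\ge C_k(y-x)-C_k(y'-x)=C_k(y-y')\quad\forall y'\in(x,y).$$
If $Su(y)<k$, then $Su\le k'$ near $y$ for some $k'<k$, and this inequality contradicts Lemmas \ref{lip}
and \ref{cone}(i) for $y'$ close to $y$. So $Su(y)\ge k$.

For general $V$, the points $y\in\overline V$ satisfying \eqref{asc} form a compact set $E$ containing $x$.
Let $y$ maximize $u(y)-p_0\cdot y$ over $E$. If $y\in V$, the first case, applied to a small ball about $y$,
gives $y'\in V$ with $Su(y')\ge k$ and
$$u(y')-u(y)\ge C_k(y'-y)>p_0\cdot(y'-y).$$
By subadditivity $y'\in E$, contradicting the choice of $y$. Hence $y\in\partial V$.
\end{proof}

The last step is the maximal element argument familiar from Ekeland's principle \cite{ek}.
It takes the place of the gradient flows of \cite{s05,c08}.

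\begin{cor}\label{bound}
If $u\in AM_H(\Omega)$ and $|u|\le M$ in $B(x,r)\Subset\Omega$, then
$Su(x)\le\max\{H(q):|q|\le 2M/r\}$.
\end{cor}

\begin{proof}
Otherwise apply Lemma \ref{exit} in $B(x,r)$ with $k=Su(x)$. The vector $q=2M(y-x)/r^2$ satisfies $H(q)<k$, so
$2M\ge C_k(y-x)>q\cdot(y-x)=2M$.
\end{proof}

\section{Proofs of Theorem \ref{rigid} and Theorem \ref{main1}: ({\bf A})$\Rightarrow$({\bf B})}

We state the blow-up argument for a general sequence, since it is needed again in Section 5.

\begin{thm}\label{rigid}
Let $R_j\to\infty$ and $u_j\in AM_H(B(0,R_j))$, with $u_j(0)=0$. Suppose that
$$\lim_{j\to\infty}Su_j(0)=\lim_{j\to\infty}\ \sup_{B(0,R_j)}Su_j=k<\infty.$$
Then a subsequence converges locally uniformly to a linear function $e\cdot x$ with $H(e)=k$.
\end{thm}

\begin{proof}
By Lemmas \ref{lip} and \ref{cone}(iv) and the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly
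to a function $v$ with $v(0)=0$ and
\begin{equation}\label{vlip}
v(y)-v(x)\le C_k(y-x)\quad\forall x,y\in\rn.
\end{equation}
If $k=m$, this already says that $v(x)=p_0\cdot x$. So let $k>m$.

Apply Lemma \ref{exit} to $u_j$ in $B(0,R)$ at the level $Su_j(0)$, and let $j\to\infty$. For each $R>0$ this gives
a point $y_R\in\partial B(0,R)$ with $v(y_R)\ge C_k(y_R)$. Let $R\to\infty$ along a sequence for which $y_R/R$ converges to a unit
vector $\nu$. Let $e$ be the unique maximizer of $q\cdot\nu$ over $q\in K_k$, so that $H(e)=k$.

Fix $x\in\rn$ and choose $q_R\in K_k$ with $C_k(y_R-x)=q_R\cdot(y_R-x)$. By \eqref{vlip},
$$v(x)\ge v(y_R)-C_k(y_R-x)\ge q_R\cdot y_R-q_R\cdot(y_R-x)=q_R\cdot x.$$
Since $(y_R-x)/R\to\nu$, every limit point of $q_R$ maximizes $q\cdot\nu$ over $K_k$. Hence $q_R\to e$, and
$$v(x)\ge e\cdot x\quad\forall x\in\rn.$$

The reflections $\check u_j$ satisfy the same hypotheses and converge to $\check v$. So there is also a vector $e'$
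with $\check v(x)\ge e'\cdot x$ for all $x$, that is, $v(x)\le e'\cdot x$ for all $x$. Now $e\cdot x\le e'\cdot x$ on $\rn$ forces $e=e'$.
Therefore $v(x)=e\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Given $x\in\Omega$ and $r_j\to0$, put
$$u_j(y)=\frac{u(x+r_jy)-u(x)}{r_j},\qquad |y|<R_j:=r_j^{-1/2}.$$
Then $Su_j(y)=Su(x+r_jy)$. As $Su$ is upper semicontinuous, Theorem \ref{rigid} applies with $k=Su(x)$ and
yields \eqref{LAP} along a subsequence. If $e\in\mathscr Du(x)$ is given, we start from a sequence along which
\eqref{LAP} holds, and obtain $H(e)=Su(x)$.
\end{proof}

\section{Proofs of Theorem \ref{flat} and Theorem \ref{main2}: Part I}

From here on $n=2$. We write $\Lip(f;E)$ for the Euclidean Lipschitz constant of $f$ on $E$.
The following flatness theorem contains \cite[Theorem 6.1]{fwz}.

\begin{thm}\label{flat}
For each $e\in\rr^2$ and $\ez>0$ there is $\dz>0$ with the following property.
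If $u\in AM_H(B(0,8))$ and $|u(x)-e\cdot x|\le\dz$ in $B(0,8)$, then
$$\Lip\big(u-e\cdot x;B(0,1)\big)\le\ez.$$
\end{thm}

We need the topological lemma of Savin \cite{s05}; compare \cite[Lemma 6.2]{fwz}. Its proof is recalled in Section \ref{sub}.

\begin{lem}\label{savin}
Let $u\in AM_H(D)$, where $D\subset\rr^2$ is a disc. Let $a,b\in D$ be distinct, $z\in(a,b)$, $p\in\mathscr Du(z)$, and
\begin{equation}\label{w}
w(x)=u(x)-u(z)-p\cdot(x-z).
\end{equation}
If $w\ge0$ on $[a,b]$, $w(a)>0$ and $w(b)>0$, then $a$ and $b$ lie in different components of $\{x\in D:w(x)>0\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{flat}]
Replacing $u$ by $u-e\cdot x$ and $H$ by $H(\cdot+e)$, we may assume that $e=0$.
Suppose that the theorem fails for some $\ez>0$. Then, for a sequence $\dz\to0$, there are absolute minimizers $u$ with $|u|\le\dz$ and
points $a,b\in B(0,1)$ with $u(b)<u(a)-\ez|b-a|$. After moving $a$ to the origin, we have
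$$u\in AM_H(B(0,7)),\qquad |u|\le\dz,\qquad u(b)<u(0)-\ez|b|.$$
We do not display the dependence on $\dz$, and we always take $\dz$ small.
In particular $2\dz<\ez$, so that $0<|b|<1$.

\medskip
\noindent{\it Step 1. A thin region above a tangent plane.}
Put $\tau=b/|b|$ and $g(t)=u(t\tau)+\ez t$. Since $g(|b|)<g(0)<g(1)$, the minimum of $g$ on $[0,1]$ is
attained at some $t_0\in(0,1)$, and $-\dz\le g(t_0)<g(0)\le\dz$. Let $z=t_0\tau$.
By Theorem \ref{main1} there is $p\in\mathscr Du(z)$, and $H(p)=Su(z)$. Because $t_0$ is an interior minimum point, \eqref{LAP} gives
$p\cdot\tau=-\ez$. The function \eqref{w} therefore equals $u(x)-p\cdot x-g(t_0)$. It follows that
$$w(t\tau)=g(t)-g(t_0)\qquad\mbox{and}\qquad|w(x)+p\cdot x|\le2\dz.$$

Let $D=B(0,5)$, and let $U$ be the component of $\{x\in D:w(x)>0\}$ that contains $0$. By Lemma \ref{savin}, $\tau\notin U$.
The convex set $\{x\in D:p\cdot x<-2\dz\}$ contains $\tau$, and $w>0$ on it, so it does not meet $U$.
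On the other hand, $w>0$ implies $p\cdot x<2\dz$. Thus
\begin{equation}\label{thin}
|p\cdot x|\le2\dz\quad\forall x\in U.
\end{equation}
We have $w=0$ on $D\cap\partial U$. Since $w(0)>0$, Lemma \ref{com} shows that $\overline U$ meets $\partial D$.

\medskip
\noindent{\it Step 2. The midpoint inequality.}
We have $|p|\ge\ez$, and $H(p)=Su(z)\le H(0)+o(1)$ by Corollary \ref{bound}.
Along a subsequence, therefore, $p\to\bar p$ with $\bar p\ne0$ and $H(\bar p)\le H(0)$.
By \eqref{Q} we can fix $k$ such that
$$m\le H(\bar p/2)<k<H(0).$$
By Lemma \ref{cone}(i) there is $c>0$, independent of $\dz$, such that for small $\dz$
\begin{equation}\label{mid}
C_k(\xi)\ge\tfrac12\,p\cdot\xi+c|\xi|\quad\forall\xi\in\rr^2.
\end{equation}
Since $|u|\le\dz$, it follows that for $x,y\in D$,
\begin{equation}\label{cross}
u(y)-u(x)\ge C_k(y-x)\quad\Longrightarrow\quad c|y-x|\le2\dz+\tfrac12\,p\cdot(x-y).
\end{equation}
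In other words, an ascent of slope $k$ cannot run along the strip \eqref{thin}.

\medskip
\noindent{\it Step 3. We have $Su<k$ in $U\cap B(0,3)$.}
Put $\kappa=\max\{k,H(p)\}$, and suppose that $Su(x)\ge\kappa$ for some $x\in U\cap B(0,3)$.
Lemma \ref{exit}, with $V=U\cap B(x,1)$, gives $y\in\partial V$ such that
$$u(y)-u(x)\ge C_\kappa(y-x)\ge p\cdot(y-x).$$
Then $w(y)\ge w(x)>0$, so $y\notin\partial U$. Hence $y\in U$ and $|y-x|=1$. Since $C_\kappa\ge C_k$,
\eqref{cross} and \eqref{thin} give $c\le4\dz$, which is false. So $Su<\kappa$ in $U\cap B(0,3)$.

It remains to exclude the case $\kappa=H(p)>k$. In that case, take $\nu$ from Lemma \ref{cone}(iii). By \eqref{mid},
$$p\cdot\nu=C_{H(p)}(\nu)\ge\tfrac12\,p\cdot\nu+c.$$
Thus $p\cdot\nu\ge2c>2\dz$, and $-\nu\notin U$ by \eqref{thin}. Let $y=-s\nu$, $0<s\le1$, be the first point of $\partial U$ on
the segment from $0$ to $-\nu$. Lemma \ref{lip} gives $u(0)-u(y)\le sC_{H(p)}(\nu)=s\,p\cdot\nu$.
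This says that $w(0)\le w(y)=0$, a contradiction.

\medskip
\noindent{\it Step 4. An ascent of slope $k$ reaches $U$.}
Choose orthonormal coordinates in which $p\cdot x=-|p|x_2$. By \eqref{thin}, $|x_2|\le2\dz/\ez<\sqrt\dz$ in $U$.
The domain $U$ contains $0$ and its closure meets $\partial D$. So, after changing the sign of $x_1$ if necessary,
$U$ contains a path $\Gamma$ that joins the left and right sides of the rectangle
$$Q=(0,2)\times(-1,1)\Subset B(0,3)$$
within $\overline Q$.

The disc of radius $\sqrt\dz$ centered at $(1,-2\sqrt\dz)$ contains a point $x$ with $Su(x)\ge k$.
Indeed, $0\notin K_k$, so there is a unit vector $\xi$, independent of $\dz$, with $C_k(\xi)<0$.
If $Su\le k$ in the disc, Lemma \ref{lip} applied to the radius in the direction $\xi$ would give
$-2\dz\le\sqrt\dz\,C_k(\xi)$, which is false for small $\dz$.

Note that $-3\sqrt\dz<x_2<-\sqrt\dz$. Let $V$ be the component of $Q\setminus\Gamma$ that contains $x$.
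In a closed rectangle, a path from left to right meets every path from bottom to top.
Hence $V\subset\{y:y_2\le\sqrt\dz\}$, for otherwise a path in $V$ starting at $x$, extended vertically at both ends,
would join the bottom of $Q$ to its top and avoid $\Gamma$.

By Lemma \ref{exit} and \eqref{cross}, there is $y\in\partial V$ with $Su(y)\ge k$ and
$$c|y-x|\le2\dz+\tfrac12|p|(y_2-x_2)\le2\dz+2|p|\sqrt\dz.$$
As $p$ is bounded, $y$ tends to the center $(1,0)$ of $Q$. Since $\partial V\subset\partial Q\cup\Gamma$, we conclude
that $y\in\Gamma\subset U\cap B(0,3)$ for small $\dz$. This contradicts Step 3.
\end{proof}

\subsection{Proof of Lemma \ref{savin}}\label{sub}

Suppose that a polygonal path $\gamma\subset\{x\in D:w(x)>0\}$ joins $a$ to $b$, and close it up with $[a,b]$ to form a polygon $P$.
Since $w(z)=0$, we have $z\notin\gamma$. So a small disc centered at $z$ meets $P$ only in a diameter, which is traversed once.
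The winding numbers of $P$ on the two open half-discs differ by one. Hence one of these half-discs lies in a bounded component $G$ of
$\rr^2\setminus P$. This component is contained in the convex hull of $P$, so $G\Subset D$.

Let $\sigma$ be the unit normal to $[a,b]$ that points into this half-disc. For small $\eta>0$, the inequality
$$w(x)\ge\eta\,\sigma\cdot(x-z)$$
holds on $\gamma$, where $w$ has a positive minimum, and on $[a,b]$, where the right side vanishes.
So it holds on $\partial G$, and by Lemma \ref{com} it holds in $G$. Thus $w(z+t\sigma)\ge\eta t$ for all small $t>0$,
which contradicts $p\in\mathscr Du(z)$. \qed

\section{Proofs of Theorem \ref{modulus} and Theorem \ref{main2}:
({\bf A})$\Rightarrow$({\bf C}) and ({\bf A})$\Rightarrow$({\bf D})}

Both assertions follow from one uniform estimate, which also gives the modulus of continuity in \cite[Theorem 7.1]{fwz}.

\begin{thm}\label{modulus}
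Let $n=2$. For each $k\ge m$ and $\ez>0$ there is $\theta\in(0,1)$ with the following property.
If $u\in AM_H(B(z,r))$ and $Su\le k$ in $B(z,r)$, then
$$\Lip\big(u-e\cdot x;B(z,\theta r)\big)\le\ez\quad\mbox{for some $e\in\rr^2$.}$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}, assuming Theorem \ref{modulus}]
({\bf C}) Let $z\in\Omega$ and $\ez>0$. Since $Su$ is bounded near $z$, there are a vector $e$ and a disc $B$ about $z$
with $\Lip(u-e\cdot x;B)\le\ez$. Then $\mathscr Du(y)\subset\overline{B(e,\ez)}$ for all $y\in B$.
As $\ez$ is arbitrary, $\mathscr Du(z)$ is a single point, and so $u$ is differentiable at $z$ by Theorem \ref{main1}.
This holds at every point of $\Omega$. The same inclusion now gives $|Du(y)-Du(z)|\le2\ez$ for $y\in B$, so $Du$ is continuous.

({\bf D}) Letting $r\to\infty$ in Corollary \ref{bound}, we obtain $Su\le k:=\max\{H(q):|q|\le2C\}$ in $\rr^2$.
By Theorem \ref{modulus}, $|Du-Du(0)|\le2\ez$ in $B(0,\theta r)$ for every $r>0$, where $\theta$ does not depend on $r$.
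Let $r\to\infty$ and then $\ez\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
By scaling we may take $B(z,r)=B(0,1)$. Suppose that, for each integer $j\ge2$, some $u_j$ violates the statement with $\theta=j^{-j}$.
The function $M_j(s)=\sup_{B(0,s)}Su_j$ is nondecreasing and takes values in $[m,k]$. Hence one of the radii
$\rho_j\in\{j^{-1},j^{-2},\dots,j^{-j}\}$ satisfies
$$M_j(j\rho_j)-M_j(\rho_j)\le(k-m)/j.$$
Choose $z_j\in B(0,\rho_j)$ with $Su_j(z_j)\ge M_j(\rho_j)-1/j$, and put
$$v_j(x)=\frac{u_j(z_j+2\rho_jx)-u_j(z_j)}{2\rho_j},\qquad|x|<\frac{j-1}2.$$
Then $Sv_j(0)\in[m,k]$ and $\sup Sv_j-Sv_j(0)\to0$. By Theorem \ref{rigid}, a subsequence of $\{v_j\}$ converges to a linear
function $e\cdot x$, uniformly in $B(0,8)$. For large $j$ in this subsequence, Theorem \ref{flat} gives
$$\Lip\big(u_j-e\cdot x;B(z_j,2\rho_j)\big)=\Lip\big(v_j-e\cdot x;B(0,1)\big)\le\ez.$$
Since $B(z_j,2\rho_j)\supset B(0,j^{-j})$, this contradicts the choice of $u_j$.
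\end{proof}

\end{document}
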